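\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all,cmtip]{xy}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{construction}[definition]{Construction}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{conjecture}[definition]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\GM}{\mathcal{GM}}
\newcommand{\GTM}{\mathcal{GTM}}
\newcommand{\Z}{\mathbb{Z}}

\title[Graph minors and universal finite generation]{Graph minors and universal finite generation in the homology of graph braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Knudsen and Ramos proved that two Noetherianity conjectures, one for minors and one for topological minors, together imply that the homology of configuration spaces of graphs, in fixed degree and with a fixed number of particles, is generated by finitely many topological types of subgraph. We give a short, direct proof that dispenses with the second conjecture. The first, recently disproved in general by Ai and Shi, is used only for explicit modules of polynomial growth. We also show, by a brief separate argument, that the second conjecture is false.
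\end{abstract}

\maketitle

\section{Introduction}

A recurring theme in the study of configuration spaces of graphs is that their homology appears to be assembled from a few small pieces. Writing $F_n(G)$ for the space of ordered $n$-tuples of distinct points in the graph $G$, Knudsen and Ramos \cite{KR} make this expectation precise as follows.

\begin{definition}
Let $i,n\geq0$. \emph{Universal finite generation} holds for $(i,n)$ if there is a finite set $\mathcal{G}_0$ of graphs with the following property. For every graph $G$, the images of the maps $H_i(F_n(X))\to H_i(F_n(G))$ span the target as $X$ ranges over the subspaces of $G$ homeomorphic to members of $\mathcal{G}_0$.
\end{definition}

\begin{conjecture}\label{conj:ufg}
Every pair $(i,n)$ satisfies universal finite generation.
\end{conjecture}

Their main result ties this conjecture to the categorical graph minor conjecture and the categorical Robertson conjecture, recalled below as Conjectures \ref{conj:minor} and \ref{conj:robertson}.

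\begin{theorem}[{\cite[Thm.~1.3]{KR}}]\label{thm:KR}
If Conjectures \ref{conj:minor} and \ref{conj:robertson} both hold, then so does Conjecture \ref{conj:ufg}.
\end{theorem}

Our purpose is to give a simpler proof, which yields a stronger statement.

\begin{theorem}\label{thm:main}
Fix $i$ and $n$. There are finitely generated modules $L_0,\ldots,L_n$ over the graph minor category, each of polynomial growth, such that universal finite generation holds for $(i,n)$ if every $L_p$ is Noetherian. In particular, the categorical graph minor conjecture alone implies Conjecture \ref{conj:ufg}.
\end{theorem}

The argument of \cite{KR} uses the first conjecture to bound the first Betti numbers of the generating graphs, and the second to cut these down to a finite list. The second step turns out to be unnecessary. Once the trees that a minor morphism contracts have been pruned, the subgraph supporting it has one of finitely many homeomorphism types, depending only on the source. It therefore suffices to prove finite generation over the minor category. This is quoted in \cite{KR} from \cite{MPR}; we prove it by filtering $F_n(G)$ by the number of particles at vertices. No cellular model, subdivision argument, or Kan extension is needed. Beyond textbook algebraic topology, we import only McCord's local criterion for weak equivalences.

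A word is in order about the hypotheses. Ai and Shi \cite[Thm.~1.2]{AS} have disproved the categorical graph minor conjecture, so Theorem \ref{thm:KR} is now known to hold for a purely formal reason. That deduction gives no information about configuration spaces, whereas the first assertion of Theorem \ref{thm:main} does. Their counterexample, the module of spanning trees, has superpolynomial growth, and they suggest polynomial growth as a replacement hypothesis \cite[Question~8.3]{AS}. Our proof shows that Noetherianity of the finitely generated modules of polynomial growth would suffice. We do not know whether the $L_p$ are Noetherian, and we do not prove Conjecture \ref{conj:ufg}.

The hypothesis that we discard also fails.

\begin{theorem}\label{thm:false}
The categorical Robertson conjecture is false for every $k\geq2$ and every nonempty well-quasi-order $Q$.
\end{theorem}

The proof, in Section \ref{section:topological minors}, takes a few lines and is independent of the rest of the paper. It is by itself a complete, if vacuous, proof of Theorem \ref{thm:KR}.

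Most of our ingredients have precedents. That contractions act on the homology of configuration spaces was discovered by An--Drummond-Cole--Knudsen \cite{ADK}, and Construction \ref{construction} follows the space level approach of Agarwal--Banks--Gadish--Miyata \cite{ABGM}. The modules $L_p$ are essentially the chain groups of an ordered version of the reduced \'{S}wi\k{a}tkowski complex \cite{Sw,ADK}, whose finite generation is exploited in the unordered setting in \cite{PR,MPR}. Lemma \ref{lem:pruning} is the classical argument that trades a minor for finitely many topological minors; our observation is that this trade does not change the map on homology. Finally, Theorem \ref{thm:false} rests on an antichain in a free module, as does the counterexample of \cite{AS}. Our antichain consists of the familiar chord diagrams whose crossing graphs are cycles.

\subsection{Conventions}
Graphs are finite CW complexes of dimension at most $1$, with each edge an interval of length $1$. We write $V_G$ and $E_G$ for the sets of vertices and edges of $G$. Homology is singular and integral. A \emph{module} over a category is a functor to Abelian groups. It is \emph{finitely generated} if some finite set of its elements lies in no proper submodule. It is \emph{Noetherian} if all of its submodules are finitely generated or, equivalently, if ascending chains of submodules stabilize. A category is \emph{Noetherian} if its finitely generated modules are so. The conjectures of \cite{KR} are stated over all Noetherian rings, but we need only the case of $\Z$. A module $M$ over a category of graphs has \emph{polynomial growth} if the minimal number of generators of $M(G)$ is bounded by a polynomial in $|V_G|+|E_G|$.

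\section{Categories of graphs}

In this section, we recall the graph minor category and prove two elementary facts about its morphisms.

\begin{definition}
A \emph{contraction} is a continuous map of graphs $q:S\to H$ such that
\begin{enumerate}
\item $q$ sends vertices to vertices, and it sends each open edge either to a vertex or affinely onto an open edge;
\item each edge of $H$ is the image of exactly one edge of $S$; and
\item the fiber over each vertex of $H$ is a tree.
\end{enumerate}
A \emph{minor morphism} $(S,q):H\to G$ consists of a subgraph $S\subseteq G$ and a contraction $q:S\to H$. Its composite with $(S',q'):G\to K$ is $((q')^{-1}(S),qq')$. We write $\GM$ for the resulting category.
\end{definition}

The inclusion of a subgraph $\Gamma$ is the minor morphism $(\Gamma,\mathrm{id})$.

\begin{conjecture}[Categorical graph minor conjecture]\label{conj:minor}
$\GM$ is Noetherian.
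\end{conjecture}

As in \cite{KR}, our category contains all embeddings of graphs. In \cite{MR,AS}, the conjecture is stated for a subcategory of connected graphs; Remark \ref{rem:connected} shows that this version serves equally well.

\begin{lemma}\label{lem:pruning}
For every graph $H$, there is a finite set of graphs $\mathcal{T}(H)$ such that every contraction $q:S\to H$ restricts to a contraction $S'\to H$ on a subgraph $S'$ homeomorphic to a member of $\mathcal{T}(H)$.
\end{lemma}
\begin{proof}
Let $S'$ be minimal among the subgraphs on which $q$ restricts to a contraction onto $H$. Mark the endpoints of the uncontracted edges; there are at most $2|E_H|$ of them. By minimality, the fiber in $S'$ over a vertex is either a single vertex or a tree whose leaves are all marked. A tree of the second kind has fewer vertices of valence at least $3$ than it has leaves. Hence all but at most $|V_H|+4|E_H|$ vertices of $S'$ are unmarked and bivalent. Smoothing these, we obtain a homeomorphic graph consisting of a forest on at most $|V_H|+4|E_H|$ vertices together with $|E_H|$ further edges. There are finitely many such graphs.
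\end{proof}

\begin{lemma}\label{lem:lifting}
If $q:S\to H$ is a contraction and $U\subseteq H^n$ is open, then $q^n:(q^n)^{-1}(U)\to U$ is a weak homotopy equivalence.
\end{lemma}
\begin{proof}
By McCord's theorem \cite[Thm.~6]{Mc}, a map is a weak homotopy equivalence if it restricts to one over each member of a basis for the topology of its target. The open intervals in edges, together with the open balls of radius at most $1/2$ about vertices, form a basis for $H$. Each is contractible, and so is its preimage, which is an interval or a tree with half-open arcs attached. The products of such sets that lie in $U$ form the required basis.
\end{proof}

\section{Configuration spaces of graphs}

We now fix $i$ and $n$. For $-1\leq p\leq n$, let $F_n^p(G)\subseteq F_n(G)$ be the set of configurations with at most $p$ particles at vertices, which is open in $G^n$. For $0\leq p\leq n$, set
\[
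M_p(G)=H_i(F_n^p(G)),\qquad L_p(G)=H_i(F_n^p(G),F_n^{p-1}(G)),
\]
and put $M_{-1}=0$. Note that $M_n(G)=H_i(F_n(G))$.

\begin{construction}\label{construction}
Given a minor morphism $(S,q):H\to G$, let $W(q)\subseteq S^n$ be the preimage of $F_n^p(H)$ under $q^n$. Points with distinct images are distinct, and $q$ sends vertices to vertices, so we have maps
\[
F_n^p(H)\xleftarrow{\ q^n\ }W(q)\subseteq F_n^p(S)\subseteq F_n^p(G).
\]
The first is a weak equivalence by Lemma \ref{lem:lifting}. Inverting it on homology, we obtain a homomorphism $M_p(H)\to M_p(G)$. These maps of spaces are compatible with the inclusions as $p$ varies, so we also obtain a homomorphism $L_p(H)\to L_p(G)$.
\end{construction}

The inclusion of a subgraph evidently acts in the usual way.

\begin{lemma}\label{lem:modules}
Construction \ref{construction} makes $M_{p-1}\to M_p\to L_p$ an exact sequence of $\GM$-modules. If $q$ restricts to a contraction onto $H$ on the subgraph $S'\subseteq S$, then $(S,q)$ and $(S',q|_{S'})$ induce the same homomorphisms.
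\end{lemma}
\begin{proof}
For morphisms $(S,q):H\to G$ and $(S',q'):G\to K$, we have the commutative diagram
\[
\xymatrix@R=1.3pc{
W(qq')\ar[d]\ar[r]^-{\subseteq}&W(q')\ar[d]\ar[r]^-{\subseteq}&F_n^p(K)\\
W(q)\ar[d]\ar[r]^-{\subseteq}&F_n^p(G)\\
F_n^p(H),
}
\]
whose vertical maps are weak equivalences. This diagram and its analogue for pairs show that composition is respected. The sequence in question is part of the natural long exact sequence of a pair. The last claim holds because the inclusion $W(q|_{S'})\subseteq W(q)$ commutes with the maps to $F_n^p(H)$ and to $F_n^p(G)$.
\end{proof}

The following unconditional statement takes the place of the categorical Robertson conjecture.

\begin{proposition}\label{prop:transfer}
If the $\GM$-module $H_i(F_n(\bullet))$ is finitely generated, then universal finite generation holds for $(i,n)$.
\end{proposition}
\begin{proof}
Choose generators $\alpha_j\in H_i(F_n(H_j))$ for $1\leq j\leq r$. The group $H_i(F_n(G))$ is spanned by the images of the $\alpha_j$ under minor morphisms $(S,q):H_j\to G$. By Lemmas \ref{lem:pruning} and \ref{lem:modules}, we may assume that $S$ is homeomorphic to a member of $\mathcal{T}(H_j)$. By construction, the image of $\alpha_j$ comes from $H_i(F_n(S))$. Thus, we may take $\mathcal{G}_0=\bigcup_j\mathcal{T}(H_j)$.
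\end{proof}

\section{The vertex filtration}

It remains to understand the modules $L_p$. Call a graph \emph{small} if it has at most $3n$ vertices and at most $2n$ edges.

\begin{lemma}\label{lem:layers}
The Abelian group $L_p(G)$ is finitely generated, and it is spanned by the images of the groups $L_p(\Gamma)$ with $\Gamma\subseteq G$ a small subgraph. Consequently, $L_p$ is a finitely generated $\GM$-module of polynomial growth.
\end{lemma}
\begin{proof}
Fix a subset $I\subseteq\{1,\ldots,n\}$ of size $p$ and an injection $v:I\to V_G$. Let $Y_I$ be the space of configurations $y=(x_b)_{b\notin I}$ in $G\setminus V_G$. Write $\epsilon(y)\in(0,1/2]$ for the least distance from a particle of $y$ to a vertex, with $\epsilon(y)=1/2$ if $p=n$. Define
\[
N_{I,v}=\{x\in G^n\mid y\in Y_I\text{ and }d(x_a,v(a))<\epsilon(y)\text{ for all }a\in I\}.
\]
These are open subsets of $F_n^p(G)$, and they cover the complement of $F_n^{p-1}(G)$. They are pairwise disjoint, since $I$ indexes the $p$ particles nearest to $V_G$, and $v(a)$ is the vertex nearest to $x_a$. By excision, $L_p(G)$ is the direct sum of the $i$th homology groups of the pairs $(N_{I,v},N_{I,v}\cap F_n^{p-1}(G))$. Rescaling each $x_a$ radially by the factor $1/(2\epsilon(y))$ identifies such a pair with the product
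\[
Y_I\times\prod_{a\in I}\bigl(B_{v(a)},\,B_{v(a)}\setminus\{v(a)\}\bigr),
\]
where $B_w$ is the open ball of radius $1/2$ about $w$.

The space $Y_I$ has finitely many components, each a convex subset of a product of open edges, so its homology is free of finite rank and spanned by points. The homology of $(B_w,B_w\setminus\{w\})$ is also free of finite rank. It is spanned by the point $w$ if this vertex is isolated, and otherwise by paths that enter $w$ along one half-edge and leave along another. By the K\"{u}nneth theorem, $L_p(G)$ is spanned by finitely many cross products of such classes. In each of these relative cycles, every particle stays in a subgraph with at most three vertices and two edges, so the cycle comes from a small subgraph.

The last claim follows, since there are finitely many small graphs up to isomorphism, and $G$ has polynomially many small subgraphs.
\end{proof}

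\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:layers}, the $L_p$ are finitely generated and of polynomial growth, so Conjecture \ref{conj:minor} implies that they are Noetherian. Assume only that they are Noetherian. By Lemma \ref{lem:modules}, $M_p$ is an extension of a submodule of $L_p$ by a quotient of $M_{p-1}$. By induction on $p$, each $M_p$ is therefore finitely generated. Since $M_n=H_i(F_n(\bullet))$, Proposition \ref{prop:transfer} completes the proof.
\end{proof}

\begin{remark}\label{rem:connected}
Let $\GM^\circ\subseteq\GM$ consist of the nonempty connected graphs and those morphisms $(S,q):H\to G$ for which $S$ contains every vertex of $G$. This is the opposite of the minor category of \cite{MR,AS}. We check that it may replace $\GM$ in Theorem \ref{thm:main}.

For an edge $e$ of $G$, let $G_e$ be the result of deleting the endpoints of $e$ and all incident edges. For a $\GM$-module $L$, set $L^\circ(G)=\bigoplus_{e\in E_G}L(G_e)$. A morphism $(S,q):H\to G$ restricts to a morphism $(q^{-1}(H_e),q):H_e\to G_{e'}$, where $e'$ is the edge over $e$, so $L^\circ$ is a $\GM^\circ$-module. Every graph has the form $G_e$ with $G$ connected: take its cone and attach $e$ at the cone point. Hence a strictly ascending chain of submodules of $L$ yields one in $L^\circ$, and $L_p$ is Noetherian if $L_p^\circ$ is so.

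Clearly $L_p^\circ$ has polynomial growth. To see that it is finitely generated, let $\Gamma\subseteq G_e$ be small. Choose a spanning forest $T\subseteq G$ with exactly one vertex of $\Gamma\cup e$ in each component, and enlarge $T\cup\Gamma\cup e$ to a connected subgraph $S$ using as few edges as possible. Contracting $T$ gives a morphism $(S,q):H\to G$ in $\GM^\circ$, where $H$ has at most $3n+2$ vertices and $5n+2$ edges. The map $q$ carries $\Gamma$ isomorphically onto a subgraph of $H_{q(e)}$. By the last claim of Lemma \ref{lem:modules}, the composite $\Gamma\to H_{q(e)}\to G_e$ acts on $L_p$ as the inclusion does. By Lemma \ref{lem:layers}, $L_p^\circ$ is therefore generated by its values on these finitely many graphs $H$.
\end{remark}

\begin{remark}
The proof applies equally to unordered configurations. The symmetric group acts freely on the spaces of Construction \ref{construction}, so the weak equivalences there descend to orbit spaces. It also permutes the sets $N_{I,v}$, and passing to orbits replaces $Y_I$ by its unordered version, whose components are again contractible.
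\end{remark}

\section{Topological minors}\label{section:topological minors}

We close with the second conjecture. A \emph{topological minor morphism} between simple graphs sends vertices injectively to vertices, and it sends each edge to a path joining the images of its endpoints. Such a path may contain the image of no other vertex, and two such paths may meet only at the image of a common endpoint. Morphisms compose by concatenating paths.

The \emph{Robertson chain} $R_k$ is obtained from a path of length $k$ by replacing each edge with a triangle. Given a well-quasi-order $Q$, the objects of $\GTM_{k,Q}$ are the simple graphs with vertices labeled in $Q$ whose underlying graphs receive no topological minor morphism from $R_k$. Its morphisms are the topological minor morphisms that weakly increase labels.

\begin{conjecture}[Categorical Robertson conjecture \cite{KR}]\label{conj:robertson}
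For all $k>0$ and all $Q$, the category $\GTM_{k,Q}$ is Noetherian.
\end{conjecture}

\begin{proof}[Proof of Theorem \ref{thm:false}]
Give all vertices the same label. For $m\geq4$, let $G_m$ consist of the cycle on $\Z/2m$, called the rim, together with the chords $c_j=\{2j,2j+3\}$ for $j\in\Z/m$. Every vertex of $G_m$ has valence $3$, while $R_k$ has a vertex of valence $4$, so $G_m$ and the triangle $R_1$ lie in $\GTM_{k,Q}$. Say that two chords cross if their endpoints alternate around the rim. Then $c_j$ crosses exactly $c_{j-1}$ and $c_{j+1}$, so the crossing graph is an $m$-cycle.

Choose a morphism $f_m:R_1\to G_m$ whose image is the rim, and suppose that $\rho f_\ell=f_m$ for some $\rho:G_\ell\to G_m$. Then $\rho$ maps rim homeomorphically onto rim. This uses every vertex of $G_m$, so $\rho$ sends chords to chords, and it preserves crossing. It therefore embeds an $\ell$-cycle in an $m$-cycle, whence $\ell=m$.

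The module $P(\bullet)=\Z\langle\GTM_{k,Q}(R_1,\bullet)\rangle$ is generated by the identity of $R_1$. Its submodule generated by $f_4,\ldots,f_{m-1}$ is spanned by the basis elements $\rho f_\ell$ with $\ell<m$, so it does not contain $f_m$. These submodules form a strictly ascending chain, and $P$ is not Noetherian.
\end{proof}

\end{document}
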